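\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\Proof}{\noindent {\it Proof. }}
\newcommand{\fin}{\hfill $\Box$\vspace{\baselineskip}}
\newcommand{\K}{{\bf K}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Banach spaces with very few polynomials\thanks{2020 Mathematics
Subject Classification. Primary: 46G25, 46B03. Secondary: 46G20, 46E50.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the failure of weak sequential continuity of the polynomials on
a Banach space can be prescribed in all degrees at once. Given separable
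Banach spaces $F_2,F_3,\ldots$, we construct a reflexive space $X$ with a
monotone basis and $k$-homogeneous polynomials $Q_k:X\to F_k$ such that every
scalar polynomial on $X$ is, in a unique way, a polynomial in the $Q_k$ with
weakly sequentially continuous coefficients. In particular, one quadratic
form may account for all the polynomials which are not weakly sequentially
continuous. This is a polynomial counterpart of the scalar-plus-compact
theorem. We deduce that $\PP(^k\!X)$ can be quasi-reflexive of order one,
that the chain of closed algebras generated by the polynomials of degree at
most $n$ can increase at any prescribed set of degrees $n\geq2$, and that the
spectrum of ${\cal H}_b(X)$ can be $X\times\C^r$. We also determine which
graded algebras with finite dimensional components arise from the homogeneous
polynomials on a Banach space modulo those that tend to zero along weakly
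null sequences.
\end{abstract}

A polynomial which is not weakly sequentially continuous usually comes with a
great many others. On $\ell_2$, for instance, the form $\sum x_i^2$ is
accompanied by
$$x\in\ell_2\longmapsto\sum_{i=1}^\infty a_ix_i^k
\qquad (a\in\ell_\infty,\ k\geq2),$$
so that each degree brings a copy of $\ell_\infty$ and polynomials which
cannot be obtained from those of lower degree. At the other extreme is
Tsirelson's space $T^*$. On it every scalar polynomial is weakly sequentially
continuous, and all the spaces $\PP(^kT^*)$ of homogeneous polynomials are
reflexive \cite{AAD}. Gonz\'alez and Guti\'errez \cite{GG1} identified the
reflexivity of all the spaces $\PP(^k\!E)$ with a polynomial version of
Pe\l czy\'nski's property (V), and gave conditions under which $\PP(^k\!E)$
contains $\ell_\infty$. They later proved that, if $E$ has an unconditional
finite dimensional expansion of the identity, then either all the polynomials
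in $\PP(^k\!E)$ are weakly continuous on bounded sets, or $\PP(^k\!E)$
contains $\ell_\infty$ \cite{GG2}. As far as we know, no example lying
between these two kinds of behaviour was available among reflexive spaces
with a basis.

In this paper we show that there are many such spaces, and that their
polynomials can be chosen in advance. For any separable Banach spaces
$F_2,F_3,\ldots$ we obtain a reflexive space $X$ with a basis, and
$k$-homogeneous polynomials $Q_k:X\to F_k$, such that each scalar polynomial
of degree at most $d$ on $X$ has a unique representation
$$P(x)=\widetilde P(x,Q_2x,\ldots,Q_dx),$$
where $\widetilde P$ is a polynomial which is weakly sequentially continuous
in its first variable (Theorem~\ref{main}). The simplest case gives a space
with a quadratic form $Q$, not weakly sequentially continuous, on which every
polynomial is uniquely of the form $P_0+P_1Q+\cdots+P_jQ^j$ with
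$P_0,\ldots,P_j$ weakly sequentially continuous.

It follows that the reflexivity of $\PP(^k\!E)$ may fail by exactly one
dimension, and that the theorem of \cite{GG2} does not extend to reflexive
spaces with a basis. We also obtain two classification results. The first
concerns the algebra of polynomials modulo those that tend to zero along
weakly null sequences. When its homogeneous components are finite
dimensional, this algebra is free, and the number of generators in each
degree $k\geq2$ is arbitrary. The second concerns the closed algebras
generated by the polynomials of degree at most $n$, studied in
\cite{NS,Ha,DH}: the set of degrees $n\geq2$ at which they increase is
arbitrary. Finally, we describe completely the spectrum of the algebra of
entire functions of bounded type on some spaces for which it is larger than
the bidual.

The linear model for these results is the space of Argyros and Haydon
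\cite{AH}, on which every operator is a compact perturbation of a scalar. A
reflexive space with this property has recently been constructed by Wang and
Zhu \cite{WZ}. Neither space serves our purpose. The first has the
Dunford-Pettis property, so all its scalar polynomials are weakly
sequentially continuous. The norm of the second dominates that of $\ell_2$,
so it carries all the diagonal polynomials displayed above. Like those
constructions, ours uses the coding idea of Maurey and Rosenthal \cite{MR}
and of Gowers and Maurey \cite{GM}. The use of $T^*$ to force polynomials to
vanish comes from \cite{AAD}, and the iterated limits below are instances of
the convolution of Aron, Cole and Gamelin \cite{ACG}. To treat all degrees
together, we combine the coding with a tree of sign-reversing copies of the
coordinates and a finite difference argument.

Throughout, $\K$ is the real or the complex field, $B_E$ is the closed unit
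ball of a Banach space $E$, and polynomials are continuous. We write
$\PP(^k\!E,F)$ for the $k$-homogeneous polynomials from $E$ into $F$,
omitting $F$ when $F=\K$, and $\PP(E)$ for the algebra of all scalar
polynomials. The symmetric multilinear map of a homogeneous polynomial $P$ is
$\hat P$. The subscripts $cc$ and $cc0$, taken from \cite{GG1}, indicate weak
sequential continuity at every point and at the origin, respectively. For a
scalar sequence $x=(x(i))$, $\pi_rx$ is its restriction to $\{1,\ldots,r\}$,
and products of sequences are taken coordinatewise. We write $x<y$ if each
element of $\supp x$ is smaller than each element of $\supp y$, and we agree
that $\min\emptyset=\infty$. General references for polynomials are
\cite{Di,Mu}.

\section{Spaces with prescribed polynomials}

In this section we fix separable Banach spaces $F_2,F_3,\ldots$, some of
which may be zero. We first define diagonal polynomials $Q_k$ and estimate
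them on certain long sums of blocks. These sums are then used to define the
norm of $X$, and we prove that they exclude all the unwanted polynomials.

We start from the space $U$ of all scalar sequences $x$ such that
$$\|x\|_U=\Big(\sum_{\lambda=2}^\infty\frac4{\lambda^2}\,
\|x\|_{\lambda/(\lambda-1)}^2\Big)^{1/2}<\infty .$$
It is a closed subspace of an $\ell_2$-sum of reflexive spaces, hence
reflexive, and the unit vectors $e_i$ form a $1$-symmetric basis of it. From
the definition and H\"older's inequality we have, for every integer
$\lambda\geq2$,
\begin{equation}\label{U}
\|x\|_2\leq\|x\|_U,\qquad \|e_i\|_U\leq2,\qquad
\|xy\|_1\leq\lambda\,\|x\|_U\|y\|_\lambda .
\end{equation}
We denote by $U(N)$ the subspace of vectors supported in $N\subseteq\N$.

Next we give each coordinate $i$ a {\em degree} $k_i\geq2$ and a {\em value}
$f_i\in B_{F_{k_i}}$. Let ${\cal T}$ be the set of finite sequences of
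positive integers, including the empty one, and let $(s,h)$ denote the
sequence $s$ followed by the integer $h$. Put $N_1=\emptyset$. Given $N_l$,
let $N_{l+1}$ be the disjoint union of the following sets:
\begin{itemize}
\item the set $N_l$;
\item for each $s\in{\cal T}$, a copy $\{S_{l,s}i:i\in N_l\}$ of $N_l$, in
which $S_{l,s}i$ has degree $k_i$ and value $-f_i$;
\item a countable set of coordinates of degree $l+1$, among whose values each
element of a countable dense subset of $B_{F_{l+1}}$ occurs infinitely often.
\end{itemize}
The union of the sets $N_l$ is countably infinite, and we identify it with
$\N$ in any way. The degrees occurring in $N_l$ are at most $l$. We also
write $S_{l,s}$ for the induced isometry of $U(N_l)$ into $U(N_{l+1})$, and
we put
$$R_{l,s}=\bigcup\{S_{l,t}N_l: t\in{\cal T}\mbox{ is equal to $s$ or extends
$s$}\}.$$
For fixed $l$ and $s$, the sets $N_l$, $S_{l,s}N_l$ and $R_{l,(s,h)}$
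$(h\in\N)$ are pairwise disjoint.

For $k\geq2$ we define $Q_k\in\PP(^kU,F_k)$ by
$$Q_kx=\sum_{i:\,k_i=k}x(i)^kf_i .$$
This polynomial is additive on disjointly supported vectors, and it vanishes
on $U(N_l)$ if $k>l$. Moreover,
\begin{equation}\label{diag}
\|\hat Q_k(x^1,\ldots,x^k)\|\leq\|x^1x^2\|_1\prod_{a=3}^k\|x^a\|_\infty
\leq\prod_{a=1}^k\|x^a\|_U,
\end{equation}
and for $x^1,\ldots,x^k\in U(N_l)$,
\begin{equation}\label{sign}
\hat Q_k(S_{l,s}x^1,\ldots,S_{l,s}x^k)=-\hat Q_k(x^1,\ldots,x^k).
\end{equation}

Let $\lambda_1=2$ and $m_p=\lambda_{p+1}=2^{\lambda_p}$ for $p\in\N$. Fix a
sequence $(l_p,s_p)_{p\in\N}$ in which each pair $(l,s)$, with $l\geq2$ and
$s\in{\cal T}$, appears infinitely often. Fix also an injection
$\sigma:{\cal T}\to\N$. Since $U$ is separable, there are maps
$c_p:B_U\to\N$ such that $c_p(v)=c_p(v')$ implies $\|v-v'\|_U\leq1/m_p$.

\begin{Def}\label{chain}
{\rm Let $p\in\N$, and write $l=l_p$, $s=s_p$, $m=m_p$. A {\em $p$-chain} is
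a family of vectors
$$u_j=y_j+S_{l,s}y_j+v_j\qquad(j=1,\ldots,m),$$
where $y_j\in B_{U(N_l)}$ and $v_j\in B_U$ are finitely supported, and

(a) $u_i<u_j$ whenever $i<j$;

(b) $\|Q_kv_j\|\leq1/m$ for all $j$ and $k$;

(c) $\supp v_j\subseteq R_{l,(s,h_j)}$, where
$h_j=\sigma(c_p(v_1),\ldots,c_p(v_{j-1}))$.

\noindent We denote by $G_p$ the set of all sums $\sum_{j\in J}u_j$, where
$(u_j)$ is a $p$-chain and $J\subseteq\{1,\ldots,m\}$, and by $W_p$ the
closed absolutely convex hull in $U$ of
$$B_{U(N_{l+1})}\cup\{\pi_rg: g\in G_p,\ r\in\N\}.$$
The elements of this last set are called the {\em generators} of $W_p$.}
\end{Def}

Note that $0\in G_p\subseteq W_p\subseteq U(N_{l_p+1})$. An element of $G_p$
may consist of $m_p$ blocks, but the following estimate involves only the
logarithm $\lambda_p$ of that number.

\begin{Lemma}\label{estimate}
(a) If $w\in W_p$, then $\|w\|_\infty\leq1$, $\|w\|_{\lambda_p}\leq4$ and
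$\|w\|_U\leq3m_p$.

(b) If $w^a\in W_{p_a}$ for $a=1,\ldots,k$ and $p=\max_ap_a$, then
$$\|\hat Q_k(w^1,\ldots,w^k)\|\leq13k\lambda_p^2 .$$
\end{Lemma}

\Proof In both parts it is enough to consider generators.

(a) A generator is a sum of at most $3m_p$ disjointly supported elements of
$B_U$, and $(3m_p)^{1/\lambda_p}\leq2\sqrt3<4$.

(b) If the $p_a$ are not all equal, we may assume by symmetry that
$p_1<p_2=p$. Then $m_{p_1}\leq\lambda_p$, and (\ref{U}), (\ref{diag}) and (a)
give the bound $\lambda_p\cdot3m_{p_1}\cdot4\leq12\lambda_p^2$.

Suppose now that $p_a=p$ for all $a$, and write $l,s,m$ as in
Definition~\ref{chain}. Consider first $g^1,\ldots,g^k\in G_p$, say
$$g^a=y^a+S_{l,s}y^a+\sum_{j\in J_a}v^a_j,\qquad y^a\in U(N_l).$$
By (\ref{sign}), the contributions of $N_l$ and of $S_{l,s}N_l$ to
$\hat Q_k(g^1,\ldots,g^k)$ cancel. What remains is a sum of terms
$\hat Q_k(v^1_{j_1},\ldots,v^k_{j_k})$. By condition (c) and the injectivity
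of $\sigma$, such a term is zero unless all the $j_a$ have a common value $j$
and
$$(c_p(v^a_1),\ldots,c_p(v^a_{j-1}))\quad\mbox{does not depend on }a.$$
Let $j_0\leq m$ be the largest $j$ with the latter property. The term with
$j=j_0$ has norm at most $1$. If $j<j_0$, then $\|v^a_j-v^1_j\|_U\leq1/m$ for
all $a$, so
$$\|\hat Q_k(v^1_j,\ldots,v^k_j)\|\leq\|Q_kv^1_j\|+\frac{k-1}m\leq\frac km.$$
Therefore $\|\hat Q_k(g^1,\ldots,g^k)\|\leq k+1$.

A projection $\pi_r$ cuts at most one block of a chain. Hence each generator
can be written $w^a=g^a+b^a$ with $g^a\in G_p$ and $\|b^a\|_U\leq3$. We have
$$\hat Q_k(w^1,\ldots,w^k)-\hat Q_k(g^1,\ldots,g^k)=
\sum_{a=1}^k\hat Q_k(g^1,\ldots,g^{a-1},b^a,w^{a+1},\ldots,w^k).$$
In each summand all the arguments other than $b^a$ belong to $W_p$. By
(\ref{U}), (\ref{diag}) and (a), its norm is at most $12\lambda_p$. Since
$k+1+12k\lambda_p\leq13k\lambda_p^2$, the proof is complete. \fin

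Recall that Tsirelson's space $T^*$ is reflexive, has a normalized
$1$-unconditional basis, and satisfies
\begin{equation}\label{tsirelson}
\|a_1+\cdots+a_m\|\leq2\max_j\|a_j\|
\end{equation}
whenever $a_1,\ldots,a_m$ have successive finite supports contained in
$(m,\infty)$; see \cite{Ts,CS}.

Let $Y_p$ be the space $U(N_{l_p+1})$ with the equivalent norm whose unit
ball is $\lambda_p^{-3}W_p$. Let $Z$ be the $T^*$-sum of these spaces: its
elements are the sequences $\zeta=(\zeta_p)$, $\zeta_p\in Y_p$, such that
$(\|\zeta_p\|_{Y_p})_p\in T^*$, and $\|\zeta\|$ is the norm of this scalar
sequence. We put
$$|\zeta|=\sum_{p=1}^\infty\lambda_p^{-1}\|\zeta_p\|_{Y_p},\qquad
q\zeta=\sum_{p=1}^\infty\zeta_p .$$
Since $\lambda_p\geq2^p$, Lemma~\ref{estimate}(a) shows that the second
series converges in $c_0$ and that
$\|q\zeta\|_\infty\leq|\zeta|\leq\|\zeta\|$. We define
$$X=q(Z),\qquad \|x\|=\inf\{\|\zeta\|:q\zeta=x\}.$$

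\begin{Prop}\label{space}
(a) $X$ is reflexive, and $(e_i)$ is a monotone basis of $X$.

(b) Each $U(N_l)$ is continuously contained in $X$, and
$\|g\|\leq\lambda_p^3$ for $g\in G_p$.

(c) $Q_k$ extends from the finitely supported vectors to an element of
$\PP(^k\!X,F_k)$, and
$\|\hat Q_k(q\zeta^1,\ldots,q\zeta^k)\|\leq13k\,|\zeta^1|\cdots|\zeta^k|$.
\end{Prop}

\Proof Part (b) is immediate from the definitions.

(a) The space $Z$ is a sum of reflexive spaces with respect to an
unconditional basis of a reflexive space. So $Z$ and its quotient $X$ are
reflexive. As $\pi_rW_p\subseteq W_p$, the projections $\pi_r$ are
contractions on each $Y_p$, and they converge pointwise to the identity.
Acting on each component, they have the same two properties on $Z$. Since
they commute with $q$, they have them on $X$ too.

(c) For $x^a\in Y_{p_a}$, Lemma~\ref{estimate}(b) and the inequality
$\max_a\lambda_{p_a}^2\leq\prod_a\lambda_{p_a}^2$ give
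$$\|\hat Q_k(x^1,\ldots,x^k)\|\leq
13k\prod_{a=1}^k\lambda_{p_a}^{-1}\|x^a\|_{Y_{p_a}}.$$
The series $\pi_rq\zeta^a=\sum_p\pi_r\zeta^a_p$ converges absolutely in a
finite dimensional space. Expanding, we get
$\|\hat Q_k(\pi_rq\zeta^1,\ldots,\pi_rq\zeta^k)\|\leq13k\prod_a|\zeta^a|$ for
every $r$. Thus $\hat Q_k$ is bounded on the finitely supported vectors of
$X$, and its extension satisfies the stated inequality by (a). \fin

To study the weakly null sequences of $X$, we separate the part which comes
from finitely many spaces $Y_p$ from the part which comes from large values
of $p$. Let $F$ be the algebraic direct sum of the spaces $F_k$, and let
$F^{(l)}=F_2\times\cdots\times F_l\subseteq F$. For finitely supported $x$ we
write $Qx=(Q_kx)_{k\geq2}\in F$.

\begin{Def}
{\rm A sequence $(y_n)$ is {\em elementary} if it is a bounded sequence of
finitely supported vectors in one of the spaces $U(N_l)$, and
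$\min\supp y_n\to\infty$.

A sequence $(z_n)$ is {\em remote} if $z_n=q\zeta^n$, where $(\zeta^n)$ is
bounded in $Z$ and the sets $\supp\zeta^n=\{p:\zeta^n_p\neq0\}$ are finite,
with $\min\supp\zeta^n\to\infty$.

A sequence has {\em type} $\eta\in F$ if it can be written $(y_n+z_n)$, with
$(y_n)$ elementary, $(z_n)$ remote, and $\|Q_ky_n-\eta_k\|\to0$ for all $k$.}
\end{Def}

Elementary sequences and remote sequences form vector spaces. All three
notions are preserved when the index $n$ is replaced by $\rho(n)$, where
$\rho(n)\to\infty$. Elementary sequences are bounded and coordinatewise null,
hence weakly null in $X$. For a remote sequence we have $|\zeta^n|\to0$. So
Proposition~\ref{space}(c) gives
\begin{equation}\label{remote}
Q_k(x_n+z_n)-Q_kx_n\longrightarrow0
\end{equation}
whenever $(x_n)$ is bounded in $X$ and $(z_n)$ is remote.

Every type occurs. Indeed, for $\phi\in B_{F_k}$ there are coordinates
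$i(n)\to\infty$ in $N_k$, of degree $k$, whose values tend to $\phi$. Taking
multiples of the vectors $e_{i(n)}$ and adding over $k$, we find for each
$\eta\in F^{(l)}$ an elementary sequence $(g_n)$ in $U(N_l)$ such that
\begin{equation}\label{model}
Qg_n\longrightarrow\eta,\qquad
\|g_n\|_U\leq2\sum_{k=2}^l\|\eta_k\|^{1/k}.
\end{equation}

\begin{Lemma}\label{split}
Let $(x_n)$ be weakly null in $X$ and $\eps>0$. After passing to a
subsequence, there are an elementary sequence $(y_n)$ and a remote sequence
$(z_n)$ with $\|x_n-y_n-z_n\|\leq\eps$ for all $n$.
\end{Lemma}

\Proof Choose $r_n\to\infty$ so slowly that $\|\pi_{r_n}x_n\|\to0$. Lift
$(x_n)$ to a bounded sequence in $Z$, apply $I-\pi_{r_n}$, and truncate. We
obtain a bounded sequence $(\zeta^n)$ with $\|x_n-q\zeta^n\|\to0$, where
$\zeta^n$ has finitely many nonzero components, each with finite support
contained in $(r_n,\infty)$.

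We may assume that the vectors $a^n=(\|\zeta^n_p\|_{Y_p})_p$ converge weakly
to some $a\in T^*$. Choose $p_0$ so that the restriction of $a$ to
$(p_0,\infty)$ has norm less than $\eps/2$. Passing to a further subsequence,
we may assume that the restriction of $a^n$ to $(p_0,p_0+n]$ has norm less
than $\eps/2$, and that $\|x_n-q\zeta^n\|<\eps/2$. Now take
$y_n=\sum_{p\leq p_0}\zeta^n_p$ and $z_n=\sum_{p>p_0+n}\zeta^n_p$. \fin

From now on $\omega$ is a fixed free ultrafilter on $\N$, and
$\lim_{n,\omega}$ denotes the limit along it. The next lemma is the main
step.

\begin{Lemma}\label{null}
If $(x_n)$ has type $0$, then $P(x_n)\to P(0)$ for every $P\in\PP(X)$.
\end{Lemma}

\Proof We prove the assertion for $P\in\PP(^d\!X)$, $d\geq1$, by induction on
$d$. Suppose it is true for all positive degrees less than $d$; there is
nothing to assume if $d=1$. By the binomial formula,
\begin{equation}\label{additive}
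P(x+x_n)-P(x)-P(x_n)\longrightarrow0
\end{equation}
for every $x\in X$ and every sequence $(x_n)$ of type $0$.

Let $(y_n)$ be elementary in $U(N_l)$, $l\geq2$, with $Qy_n\to0$. Let
$z_n=q\zeta^n$ be remote, with $\|\zeta^n\|\leq M$. Since subsequences have
the same properties, it suffices to prove that
$\lim_{n,\omega}P(y_n+z_n)=0$. By homogeneity we may assume that
$\|y_n\|_U\leq1/d$. For $t\in{\cal T}$, let $V_t$ be the set of elementary
sequences $(v_n)$ in the unit ball of $U(R_{l,t})$ such that $Qv_n\to0$. Fix
$\eps>0$.

\medskip
\noindent{\it Claim. For each $s\in{\cal T}$ there is $h\in\N$ such that}
$$\lim_{n,\omega}|P(z_n+y_n+S_{l,s}y_n+v_n)|\leq\eps
\quad\mbox{\it for all }(v_n)\in V_{(s,h)}.$$

Suppose not. For each $h$ choose $(v^h_n)_n\in V_{(s,h)}$ such that the
vectors
$$x^h_n=z_n+y_n+S_{l,s}y_n+v^h_n$$
satisfy $|P(x^h_n)|>\eps$ for infinitely many $n$. By (\ref{sign}) and the
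disjointness of the supports, $(x^h_n)_n$ has type $0$.

Take any $p$ with $(l_p,s_p)=(l,s)$, and let $m=m_p$. We choose indices
$n_1,\ldots,n_m$ and vectors $v_1,\ldots,v_m$ recursively. At step $j$, put
$h_j=\sigma(c_p(v_1),\ldots,c_p(v_{j-1}))$ and, for an index $n_j$ to be
selected,
$$v_j=v^{h_j}_{n_j},\qquad u_j=y_{n_j}+S_{l,s}y_{n_j}+v_j,\qquad
\xi_j=z_{n_j}+u_j=x^{h_j}_{n_j}.$$
The following conditions hold whenever $n_j$ is large enough:
\begin{itemize}
\item $u_i<u_j$ for $i<j$, and $\|Q_kv_j\|\leq1/m$ for all $k$ (only the
degrees $k\leq l$ matter);
\item $\supp\zeta^{n_j}$ lies beyond $m$ and beyond $\supp\zeta^{n_i}$ for
$i<j$;
\item $|P(x+\xi_j)-P(x)-P(\xi_j)|\leq1/m$ for each of the finitely many
subsums $x$ of $\xi_1+\cdots+\xi_{j-1}$, by (\ref{additive}).
\end{itemize}
We select such an $n_j$ for which, in addition, $|P(\xi_j)|>\eps$.

Considering the signs of the real and imaginary parts, we find
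$J\subseteq\{1,\ldots,m\}$ with $|\sum_{j\in J}P(\xi_j)|\geq m\eps/4$. Put
$\xi=\sum_{j\in J}\xi_j$. The third condition gives $|P(\xi)|\geq m\eps/4-1$.
On the other hand, $(u_j)$ is a $p$-chain, so Proposition~\ref{space}(b) and
(\ref{tsirelson}) give $\|\xi\|\leq\lambda_p^3+2M$. Thus
$$2^{\lambda_p}\eps/4-1\leq\|P\|\,(\lambda_p^3+2M)^d.$$
This is impossible, because $p$ can be arbitrarily large. The Claim is
proved.

\medskip
Starting with the empty sequence $t_0$, define $t_1,\ldots,t_{d+1}$ by
$t_{a+1}=(t_a,h)$, where $h$ is given by the Claim for $s=t_a$. For
$B\subseteq\{0,\ldots,d\}$ let
$$L_B=\lim_{n,\omega}P\Big(z_n+y_n+\sum_{b\in B}S_{l,t_b}y_n\Big).$$
Suppose that $B\neq\emptyset$, and let $a=\min B$. The vectors
$v_n=\sum_{b\in B,\,b>a}S_{l,t_b}y_n$ lie in $B_U$, are supported in
$R_{l,t_{a+1}}$, and satisfy $Qv_n=-(|B|-1)Qy_n\to0$. So
$(v_n)\in V_{t_{a+1}}$, and therefore $|L_B|\leq\eps$.

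Finally, the finite differences of order $d+1$ of a polynomial of degree $d$
vanish, so $\sum_B(-1)^{|B|}L_B=0$. It follows that
$|L_\emptyset|\leq2^{d+1}\eps$. As $\eps$ is arbitrary, $L_\emptyset=0$. \fin

We can now evaluate a polynomial along a sequence of any type.

\begin{Lemma}\label{sharp}
Let $P\in\PP(X)$ have degree at most $d$. For $x\in X$ and a sequence $(x_n)$
of type $\eta\in F$, the limit
$$P^\sharp(x,\eta)=\lim_nP(x+x_n)$$
exists and depends only on $x$ and $\eta_2,\ldots,\eta_d$. It defines a
polynomial on $X\times F^{(d)}$, and $P^\sharp(x,0)=P(x)$.
\end{Lemma}

\Proof We first show that, if $(x_n)$ and $(x_n')$ have opposite types, then
\begin{equation}\label{opposite}
\lim_{a,\omega}\lim_{b,\omega}H(x_a+x'_b)=H(0)\qquad(H\in\PP(X)).
\end{equation}
Let $(y_n)$ and $(y_n')$ be their elementary parts. Choose $\rho(n)\geq n$ so
that $y_n<y'_{\rho(n)}$ and $H(x_n+x'_{\rho(n)})$ is within $1/n$ of
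$\lim_{b,\omega}H(x_n+x'_b)$. The sequence $(x_n+x'_{\rho(n)})$ has type $0$,
and Lemma~\ref{null} gives (\ref{opposite}).

Now let $(x_n)$ and $(x''_n)$ have type $\eta$. Take $(x'_n)$ of type
$-\eta$, and consider
$$L=\lim_{a,\omega}\lim_{b,\omega}\lim_{c,\omega}P(x+x_a+x'_b+x''_c).$$
Applying (\ref{opposite}) to the two inner limits, we get
$L=\lim_{a,\omega}P(x+x_a)$. The function
$H(y)=\lim_{c,\omega}P(x+y+x''_c)$ is a continuous polynomial, because
$(x''_c)$ is bounded. Applying (\ref{opposite}) to $H$, we get
$L=\lim_{c,\omega}P(x+x''_c)$. So the limit along $\omega$ is the same for
all sequences of type $\eta$. Since this includes their subsequences, the
ordinary limit exists. Thus $P^\sharp$ is well defined on $X\times F$, and
the zero sequence gives $P^\sharp(x,0)=P(x)$.

For the remaining assertions we may assume that $P$ is $d$-homogeneous.
Multiplying a sequence of type $\eta$ by a scalar $t$, we see that
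\begin{equation}\label{weight}
P^\sharp\big(tx,(t^k\eta_k)_k\big)=t^dP^\sharp(x,\eta).
\end{equation}
Fix finitely many vectors $x^i\in X$ and $\phi_j\in B_{F_{\kappa_j}}$, and
consider the function of finitely many scalar variables
$$\Psi(\alpha,\beta)=
P^\sharp\Big(\sum_i\alpha_ix^i,\sum_j\beta_j\phi_j\Big).$$
For each $n$ choose distinct coordinates $i^\pm_j(n)\geq n$ in
$N_{\kappa_j}$, of degree $\kappa_j$, whose values tend to $\pm\phi_j$ as
$n\to\infty$. For any scalars $b_j$, the sequence
$\sum_j(b_je_{i^+_j(n)}+e_{i^-_j(n)})$ has type
$\sum_j(b_j^{\kappa_j}-1)\phi_j$. Hence
$\Psi(\alpha,(b_j^{\kappa_j}-1)_j)$ is a pointwise limit of polynomials of
degree at most $d$ in $(\alpha,b)$, and so it is a polynomial. The
substitution $b_j=(1+\beta_j)^{1/\kappa_j}$ shows that $\Psi$ is analytic
near the origin.

Give $\alpha_i$ weight $1$ and $\beta_j$ weight $\kappa_j$. By
(\ref{weight}), the Taylor series of $\Psi$ contains only monomials of weight
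$d$. By (\ref{weight}) again, $\Psi$ agrees everywhere with this finite sum.
In particular, $\Psi$ has degree at most $d$ and does not involve the
$\beta_j$ with $\kappa_j>d$.

Thus $P^\sharp$ is independent of the $\eta_k$ with $k>d$, and its
restriction to each finite dimensional subspace of $X\times F^{(d)}$ is a
polynomial of degree at most $d$. It is therefore a polynomial in the
algebraic sense. By (\ref{model}) and Proposition~\ref{space}(b) it is
bounded on bounded sets, hence continuous. \fin

\begin{Th}\label{main}
Let $F_2,F_3,\ldots$ be separable Banach spaces over $\K$. There are a
reflexive space $X$ with a monotone basis and polynomials
$Q_k\in\PP(^k\!X,F_k)$, $k\geq2$, with the following properties, for every
$d\geq2$.

(a) Given $x\in X$ and $\eta\in F_2\times\cdots\times F_d$, there is a
sequence $(x_n)$ converging weakly to $x$ such that $\|Q_kx_n-\eta_k\|\to0$
for $k=2,\ldots,d$.

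(b) For every $P\in\PP(X)$ of degree at most $d$, there is a unique
polynomial $\widetilde P$ on $X\times F_2\times\cdots\times F_d$ such that
$\widetilde P(\cdot,\eta)$ is weakly sequentially continuous for each $\eta$,
and
$$P(x)=\widetilde P(x,Q_2x,\ldots,Q_dx)\qquad(x\in X).$$

(c) If $P$ is $j$-homogeneous, $j\leq d$, then
$\widetilde P(tx,t^2\eta_2,\ldots,t^d\eta_d)=t^j\widetilde P(x,\eta)$.
\end{Th}

\Proof We use the space constructed above, and write
$Q^{(d)}=(Q_2,\ldots,Q_d)$.

(a) By (\ref{model}) there is an elementary sequence $(g_n)$ with
$Qg_n\to\eta-Q^{(d)}x$. We have $Q_k(x+g_n)-Q_kx-Q_kg_n\to0$. This is clear
if $x$ is finitely supported, and it follows in general because $Q_k$ is
uniformly continuous on bounded sets. Take $x_n=x+g_n$.

(b) For uniqueness, let $H$ be the difference of two such polynomials. Given
$x$ and $\eta$, take $(x_n)$ as in (a). Then
$$H(x,\eta)=\lim_nH(x_n,\eta)=\lim_nH(x_n,Q^{(d)}x_n)=0.$$

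For existence, define
$$\widetilde P(x,\eta)=P^\sharp(x,\eta-Q^{(d)}x).$$
By Lemma~\ref{sharp} this is a polynomial, and
$\widetilde P(x,Q^{(d)}x)=P(x)$. Suppose that, for some $\eta$, some $x$ and
some weakly null sequence $(x_n)$,
\begin{equation}\label{bad}
\inf_n|\widetilde P(x+x_n,\eta)-\widetilde P(x,\eta)|>0.
\end{equation}
By uniform continuity on bounded sets and Lemma~\ref{split}, we may assume
that $x$ is finitely supported and that $x_n=y_n+z_n$, with $(y_n)$
elementary and $(z_n)$ remote. Choose $l\geq d$ so that $x$ and all the $y_n$
belong to $U(N_l)$. Then $\eta^n=\eta-Qx-Qy_n$ is a bounded sequence in
$F^{(l)}$. By (\ref{remote}), $Q_k(x+x_n)-Q_kx-Q_ky_n\to0$ for each $k$.
Since $P^\sharp$ ignores the components of degree greater than $d$, it
follows that
$$\widetilde P(x+x_n,\eta)-P^\sharp(x+x_n,\eta^n)\longrightarrow0.$$

For each $n$, apply (\ref{model}) to $\eta^n$ and take a sufficiently late
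term $g'_n$ of the resulting sequence. We can arrange that
$\min\supp g'_n\geq n$, $y_n<g'_n$, and
$$\|Qg'_n-\eta^n\|<\frac1n,\qquad
|P(x+x_n+g'_n)-P^\sharp(x+x_n,\eta^n)|<\frac1n.$$
The bound in (\ref{model}) shows that $(g'_n)$ is elementary, and
$Q(y_n+g'_n)\to\eta-Qx$. So $(x_n+g'_n)$ has type $\eta-Qx$, and
$$\lim_n\widetilde P(x+x_n,\eta)=\lim_nP(x+x_n+g'_n)
=P^\sharp(x,\eta-Qx)=\widetilde P(x,\eta).$$
This contradicts (\ref{bad}).

(c) This follows from (\ref{weight}) and the definition of $\widetilde P$.
\fin

\section{Spaces and algebras of polynomials}

In this section we apply Theorem~\ref{main} to the spaces $\PP(^k\!E)$, to
two families of algebras of polynomials, and to the entire functions of
bounded type. For $D\subseteq\{2,3,\ldots\}$, we denote by $X_D$ the space
obtained by taking $F_k=\K$ for $k\in D$ and $F_k=\{0\}$ otherwise.

We shall use two known facts about a reflexive space $E$ with a basis. First,
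if $P\in\PP_{cc}(E)$, then $P\circ\pi_r\to P$ uniformly on bounded sets.
Indeed, if $x_n\to x$ weakly and $r_n\to\infty$, then also
$\pi_{r_n}x_n\to x$ weakly. So $P$ belongs to the closed algebra generated by
$E^*$ and the constants. Second, $\PP(^k\!E)$ is the bidual of
$\PP_{cc}(^k\!E)$, and the inclusion is the canonical embedding
(\cite{Al}; see also \cite[Chapter 2]{Di}).

\begin{Cor}\label{free}
If every $F_k$ is finite dimensional, then the scalar components of the $Q_k$
are algebraically independent over $\PP_{cc}(X)$, and together with
$\PP_{cc}(X)$ they generate $\PP(X)$. All the spaces $\PP(^k\!X)$ are
separable.
\end{Cor}

\Proof Choose bases of the $F_k$ and write
$\widetilde P(x,\eta)=\sum_\beta P_\beta(x)\eta^\beta$. Each $P_\beta$ is a
linear combination of finitely many polynomials $\widetilde P(\cdot,\eta)$,
so $P_\beta\in\PP_{cc}(X)$. Generation and independence are now the existence
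and the uniqueness in Theorem~\ref{main}(b). Separability follows from the
first fact above. \fin

By \cite{GG1}, for $k>1$ the space $\PP(^k\!E)$ is reflexive exactly when all
the unconditionally converging $k$-homogeneous polynomials on $E$, in the
sense of that paper, are weakly compact. The next result shows how narrowly
this can fail.

\begin{Cor}\label{quasi}
Let $k\geq2$ and let $G$ be a separable Banach space. There is a reflexive
space $X$ with a basis such that $\PP(^j\!X)$ is reflexive for $j<k$, and
$\PP_{cc}(^k\!X)$ has a complement in $\PP(^k\!X)$ isomorphic to $G^*$. In
particular,
$$\PP(^k\!X_{\{k\}})=\PP_{cc}(^k\!X_{\{k\}})\oplus\K Q_k,$$
and this space has codimension one in its bidual.
\end{Cor}

\Proof Take $F_k=G$ and $F_j=\{0\}$ for $j\neq k$. By Theorem~\ref{main}(c),
if $P$ is homogeneous of degree $j<k$, then $\widetilde P$ does not depend on
$\eta$. So $\PP(^j\!X)=\PP_{cc}(^j\!X)$, and this space is reflexive by the
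second fact above.

If $P$ is $k$-homogeneous, then $\widetilde P(x,\eta)=P_0(x)+\phi(\eta_k)$,
with $P_0\in\PP_{cc}(^k\!X)$ and $\phi\in G^*$. Thus
$(P_0,\phi)\mapsto P_0+\phi\circ Q_k$ is a continuous linear bijection, hence
an isomorphism. For $G=\K$, the space $\PP_{cc}(^k\!X)$ has codimension one
in its bidual. This property passes to dual spaces, and so to $\PP(^k\!X)$.
\fin

\begin{Rem}
{\rm Let $E$ have an unconditional finite dimensional expansion of the
identity, and let $\PP_{wb}(^k\!E)$ be the space of polynomials which are
weakly continuous on bounded sets. By \cite{GG2}, the equality
$\PP(^k\!E)=\PP_{wb}(^k\!E)$ is equivalent to each of the following:
$\PP_{wb}(^k\!E)$ does not contain $c_0$; $\PP(^k\!E)$ does not contain
$\ell_\infty$; $\PP_{wb}(^k\!E)$ is complemented in $\PP(^k\!E)$. On a
separable reflexive space we have $\PP_{wb}=\PP_{cc}$. Hence $X_{\{k\}}$
satisfies these three conditions, but not the equality.}
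\end{Rem}

For any Banach space $E$, put ${\cal C}_0(E)=\K$ and
${\cal C}_k(E)=\PP(^k\!E)/\PP_{cc0}(^k\!E)$ for $k\geq1$. The product of
polynomials makes
$${\cal C}(E)=\bigoplus_{k\geq0}{\cal C}_k(E)$$
a commutative graded algebra. It plays for polynomials the role which the
Calkin algebra plays for operators.

To find its possible forms we need Hopf's theorem. Let $A=\bigoplus A_k$ be a
commutative graded algebra with $A_0=\K$ and $\dim A_k<\infty$ for all $k$.
Suppose that there is a unital homomorphism $\Delta:A\to A\otimes A$ such
that
\begin{equation}\label{hopf}
\Delta a-a\otimes1-1\otimes a\in\sum_{0<j<k}A_j\otimes A_{k-j}
\qquad(a\in A_k,\ k\geq1).
\end{equation}
Then $A$ is a free commutative algebra on homogeneous generators. This is
\cite[Theorem 3C.4]{Hat}, applied after doubling all degrees.

\begin{Th}\label{classification}
Let $A$ be a graded algebra over $\K$ whose homogeneous components are finite
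dimensional. The following assertions are equivalent:

(a) $A$ is isomorphic, as a graded algebra, to ${\cal C}(E)$ for some Banach
space $E$.

(b) The same holds for some reflexive space $E$ with a monotone basis.

(c) $A$ is a free commutative unital algebra on homogeneous generators of
degree at least $2$.
\end{Th}

\Proof (b) $\Rightarrow$ (a) is trivial.

(c) $\Rightarrow$ (b) Let $\dim F_k$ be the number of generators of degree
$k$, and identify $A$ with the algebra of polynomials in the coordinates of
the spaces $F_k$. Substitution of the $Q_k$ defines a graded homomorphism
$A\to{\cal C}(X)$. It is injective by Theorem~\ref{main}(a), applied with
$x=0$. If $P\in\PP(^d\!X)$, then in the notation of Corollary~\ref{free} each
$P_\beta$ is homogeneous, by Theorem~\ref{main}(c). The terms in which
$P_\beta$ has positive degree belong to $\PP_{cc0}(^d\!X)$. So the
homomorphism is onto.

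(a) $\Rightarrow$ (c) Let $\Omega$ be the set of weakly null sequences in
$E$. For $P\in\PP(E)$ and ${\bf x}=(x_n)\in\Omega$, put
$[P]({\bf x})=\lim_{n,\omega}P(x_n)$. If $P\in\PP(^k\!E)$, $k\geq1$, then
$[P]=0$ if and only if $P\in\PP_{cc0}(^k\!E)$. Functions coming from
different degrees are independent, by homogeneity. Hence we may regard
${\cal C}(E)$ as an algebra of functions on $\Omega$, and
${\cal C}(E)\otimes{\cal C}(E)$ as an algebra of functions on
$\Omega\times\Omega$. Define
$$(\Delta[P])({\bf x},{\bf y})=\lim_{a,\omega}\lim_{b,\omega}P(x_a+y_b).$$
The right hand side is the value of $[P]$ at a weakly null sequence
$(x_n+y_{\rho(n)})$, for suitable $\rho(n)\geq n$. So it vanishes when
$[P]=0$, and $\Delta$ is well defined. It is clearly linear, unital and
multiplicative.

Let $P\in\PP(^k\!E)$ and $0<j<k$, and let $(\psi_i)$ be a basis of
${\cal C}_{k-j}(E)$. For $x\in E$, the class of the polynomial
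$y\mapsto\hat P(x^j,y^{k-j})$ can be written $\sum_iP_i(x)\psi_i$. Here
$P_i\in\PP(^j\!E)$, because $\PP_{cc0}(^{k-j}\!E)$ is closed. Therefore
$$\lim_{a,\omega}\lim_{b,\omega}\hat P(x_a^j,y_b^{k-j})
=\sum_i[P_i]({\bf x})\,\psi_i({\bf y}).$$
By the binomial formula, $\Delta$ takes values in
${\cal C}(E)\otimes{\cal C}(E)$ and satisfies (\ref{hopf}). So Hopf's theorem
applies. There are no generators of degree $1$, since ${\cal C}_1(E)=0$. \fin

\begin{Rem}
{\rm In particular, $\PP(^n\!X_D)\neq\PP_{cc0}(^n\!X_D)$ if and only if $n$
is a sum of elements of $D$, repetitions allowed. On $X_{\{2\}}$, the form
$Q_2$ has no point of weak sequential continuity, while every homogeneous
polynomial of odd degree is weakly sequentially continuous at $0$. Thus a set
of weak sequential continuity, in the sense of Aron and Dimant \cite{AD}, may
occur in one degree and not in the next.}
\end{Rem}

Let ${\cal A}_n(E)$ be the closure, for uniform convergence on $B_E$, of the
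algebra generated by the polynomials of degree at most $n$. The problem of
describing the chain
${\cal A}_1(E)\subseteq{\cal A}_2(E)\subseteq\cdots$ goes back to Shilov and
Aron; see \cite{NS,Ha,DHJ}. The chain is constant for spaces such as $c_0$
and $T^*$. D'Alessandro and H\'ajek \cite{DH} proved that it is strictly
increasing from some point on if the real space $E$ admits a noncompact
polynomial into $\ell_1$. In general, every pattern is possible.

\begin{Th}\label{jumps}
For every $D\subseteq\{2,3,\ldots\}$ and every $n\geq2$, we have
${\cal A}_n(X_D)\neq{\cal A}_{n-1}(X_D)$ if and only if $n\in D$.
\end{Th}

\Proof Suppose that $n\notin D$. A polynomial of degree at most $n$ is then a
polynomial in the $Q_k$, $k<n$, with coefficients in
$\PP_{cc}(X_D)\subseteq{\cal A}_1(X_D)$. So it belongs to
${\cal A}_{n-1}(X_D)$.

Suppose that $n\in D$. By Theorem~\ref{main}(a) and a change of scale, there
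is a weakly null sequence $(x_j)$ in the unit ball with $Q_kx_j\to0$ for
$k<n$ and $Q_nx_j\to c\neq0$. By Theorem~\ref{main}(b), $P(x_j)\to P(0)$ for
all polynomials of degree less than $n$. This property passes to sums,
products and uniform limits, so it holds on ${\cal A}_{n-1}(X_D)$. Hence
$Q_n\notin{\cal A}_{n-1}(X_D)$. \fin

Finally, let $\K=\C$. Recall that ${\cal H}_b(E)$ is the Fr\'echet algebra of
entire functions which are bounded on bounded sets, and that its spectrum
$M_b(E)$ is the set of its nonzero continuous scalar homomorphisms.
Restriction to $E^*$ maps $M_b(E)$ onto $E^{**}$ \cite{ACG}. If some
polynomial is not weakly continuous on bounded sets, then the fibers of this
map contain analytic discs; see \cite{AFGM,DS}. The case $r=1$ of the next
result shows that such a fiber may be no larger than a complex line.

\begin{Th}\label{spectrum}
For every $r\in\N$ there are a complex reflexive space $X$ with a basis and
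homogeneous polynomials $H_1,\ldots,H_r$ on $X$, of any prescribed degrees at
least $2$, such that ${\cal H}_b(X)$ is separable and
$$\varphi\in M_b(X)\longmapsto
\big(\varphi|_{X^*},\varphi(H_1),\ldots,\varphi(H_r)\big)\in X\times\C^r$$
is a bijection. Every element of $M_b(X)$ is the pointwise limit of the
evaluations at a bounded sequence of $X$.
\end{Th}

\Proof Let $\dim F_k$ be the number of times that $k$ occurs among the
prescribed degrees, and let $H_1,\ldots,H_r$ be the components of the $Q_k$.
The polynomials are dense in ${\cal H}_b(X)$. By Corollary~\ref{free} and the
first fact recalled in this section, so is the unital algebra generated by
$X^*$ and $H_1,\ldots,H_r$. This gives the separability and the injectivity.

Given $(x,\eta)\in X\times\C^r$, Theorem~\ref{main}(a) provides a sequence
$(x_n)$ converging weakly to $x$ with $H_j(x_n)\to\eta_j$ for each $j$. The
evaluations at the points $x_n$ are equicontinuous on ${\cal H}_b(X)$, and
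they converge on the dense subalgebra just considered. Hence they converge
pointwise to an element of $M_b(X)$, whose image is $(x,\eta)$. \fin

\begin{Rem}
{\rm We do not know which graded algebras arise as ${\cal C}(E)$ when the
homogeneous components are allowed to be infinite dimensional.}
\end{Rem}

\end{document}
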